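\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\chicen}{\chi_{\mathrm{cen}}}
\newcommand{\chilin}{\chi_{\mathrm{lin}}}
\newcommand{\chipar}{\chi_{\mathrm{par}}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\polylog}{polylog}

\title{Cubic Treedepth Bounds in Parity Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{linear coloring}, every path has a color that appears exactly once.
Kun, O'Brien, Pilipczuk, and Sullivan proved that a graph with a linear $k$-coloring has treedepth at most $k^{190}\polylog k$.
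We prove a polynomial bound under a weaker hypothesis: every path has a color that appears an odd number of times.
A graph with such a \emph{parity coloring} of size $k$ has treedepth at most $k^3\polylog k$, where the previous bound was exponential.
The exponent is optimal, since we construct planar examples of treedepth $\Omega(k^3/\log k)$.
The main step shows that treewidth $k\polylog k$ forces a zero-sum cycle in every labeling of the vertices by $\F^k$.
For linear colorings the same step gives treedepth $k^2\polylog k$, again with the optimal exponent.
\end{abstract}

\section{Introduction}

Many algorithms for sparse graph classes begin by coloring the input so that any few colors induce a subgraph of small treedepth~\cite{sparsity}.
The usual certificate of small treedepth is a \emph{centered coloring}, in which every connected subgraph has a color that appears exactly once.
It is natural to ask how far this condition can be relaxed before the number of colors stops controlling the treedepth polynomially.

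\emph{Linear colorings}, also called conflict-free colorings with respect to paths~\cite{CT}, impose the condition on paths only.
The main theorem of Kun, O'Brien, Pilipczuk, and Sullivan~\cite{KOPS} is that a graph with a linear $k$-coloring has treedepth at most $k^{190}\polylog k$.
Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} lowered the exponent to $19$, and Bose, Dujmovi\'c, Houdrouge, Javarsineh, and Morin~\cite{Bose} lowered it to $10$.
Substituting a recent grid theorem of Hajiaghayi~\cite{Haj} into their argument gives $7$.
In the other direction, Hodor and Micek~\cite{HM} constructed examples of treedepth $\Omega(k^2/\log k)$.

In this paper we strengthen the theorem of~\cite{KOPS} in both its hypothesis and its conclusion.
A \emph{parity coloring} only requires that every path have a color appearing an odd number of times.
These colorings were introduced by Borowiecki, Budajov\'a, Jendrol', and Kraj\v{c}i~\cite{BBJK} and by Cheilaris, Keszegh, and P\'alv\"olgyi~\cite{CKP}.
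The latter authors bounded the treedepth polynomially in trees.
For general graphs we know of no earlier bound that is better than exponential.
We establish three facts about graphs with a parity coloring of size $k$.
\begin{enumerate}
\item Their treedepth is at most $k^3\polylog k$ (Theorem~\ref{thm:main}).
\item Their treedepth can be $\Omega(k^3/\log k)$, even if they are planar (Theorem~\ref{thm:lower}).
\item Their treewidth is at most $k\polylog k$ (Theorem~\ref{thm:zero}).
\end{enumerate}
The third fact also gives treedepth $k^2\polylog k$ for linear colorings (Corollary~\ref{cor:linear}).
Thus the optimal exponent is $3$ for parity colorings and $2$ for linear colorings.
We do not determine the logarithmic factors.

The treewidth bound is a statement about zero-sum cycles.
Thomassen~\cite{Thomassen} showed that large treewidth forces cycles of length divisible by a given integer.
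For labels in $\mathbb{Z}_p^k$ and fixed $p$, bounds that are linear or nearly linear in $k$ are known in complete digraphs~\cite{LM,CKMS}.
A grid minor cannot give such a bound in terms of treewidth, because treewidth $w$ may only yield a grid of side about $\sqrt w$.
We instead find many small walls, joined by disjoint paths in a highly edge-connected pattern.
This structure loses only a polylogarithmic factor in treewidth, and it reduces the search for a cycle to the search for an Eulerian subgraph.

\section{Definitions and Background}
This section fixes notation and states the published results that we use.

\subsection{Graph Terminology}
Logarithms are to base $2$.
A graph is \emph{subcubic} if its maximum degree is at most $3$.
For vertex sets $A,B$, we write $\partial A$ for the set of edges leaving $A$ and $e(A,B)$ for the number of edges between $A$ and $B$.
An edge set is \emph{Eulerian} if it meets every vertex an even number of times.
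A \emph{row} of a grid minor is the union of the branch sets in one row of the grid, and columns are defined likewise.

\subsection{Centered Colorings and Treedepth}
The minimum size $\chicen(G)$ of a centered coloring equals the treedepth $\td(G)$.
Treedepth is minor-monotone, and a connected graph satisfies $\td(G)=1+\min_v\td(G-v)$.
A tree with $n$ vertices has treedepth at most $\lfloor\log n\rfloor+1$.

\begin{proposition}[\cite{CNP}]\label{prop:cnp}
There is a constant $C$ such that every graph of treedepth at least $Cab$ has treewidth at least $a$ or contains a subcubic tree of treedepth at least $b$ as a subgraph.
\end{proposition}

\subsection{Well-Linked Sets, Grids, and Cuts}
We call $X\subseteq V(G)$ \emph{well-linked} if $|\partial S|\ge\min(|X\cap S|,|X\setminus S|)$ for every vertex set $S$.
A graph of treewidth $w$ has such a set of size at least $w/4$; see~\cite{HW}.
Together with the sparsifier of Chekuri and Chuzhoy, this gives the following.

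\begin{proposition}[\cite{CC15}]\label{prop:sparsifier}
For large $w$, every graph of treewidth $w$ contains a subdivision of a connected subcubic graph that has at most $w^5$ vertices and a well-linked set of size $w/\log^{O(1)}w$.
\end{proposition}

We need two forms of the grid theorem, and apply them only to grids of polylogarithmic size.
The first is stated in its source for walls, which contract to grids.

\begin{proposition}[{\cite[Theorem 4.2]{TW}, following~\cite{KTW}}]\label{prop:grid}
There is an integer $c_1$ with the following property for all $n\ge2$.
Let $X\subseteq V(G)$, and suppose that for every set $F$ of at most $n^{c_1}$ vertices, some component of $G-F$ contains more than two thirds of $X$.
Then $G$ has an $n\times n$ grid minor such that this component contains a row whenever $|F|<n$.
\end{proposition}

\begin{proposition}[{\cite[2.1]{MSW}}]\label{prop:rooted}
Let $g\ge m\ge1$ and $n>m(g+2m)$.
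Let $G$ have an $n\times n$ grid minor, and let $Z$ be a set of $m$ vertices.
Suppose that no separation $(A,B)$ of order less than $m$ has $Z$ in $A$ and a row in $B$.
Then $G$ has a $g\times g$ grid minor in which each of the first $m$ branch sets of the first column contains a vertex of $Z$.
\end{proposition}

The remaining tools are the bound on important cuts, the confluent flow theorem, and the cut counting bound.

\begin{proposition}[{\cite[Section 8.2]{Cygan}}]\label{prop:important}
Fix a vertex $x$, a set $R\not\ni x$, and an integer $j$.
Among the sets $T$ with $x\in T$, $T\cap R=\emptyset$, and $|\partial T|\le j$, there are at most $4^j$ sets such that every connected such $T$ is contained in one of them.
\end{proposition}

\begin{proposition}[\cite{Chen}]\label{prop:confluent}
Let every vertex of a graph have a positive demand, and let $s$ vertices be sinks.
Suppose that a flow routes all demands to the sinks, and that at most $\kappa$ units start at or enter each vertex.
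Then the vertices can be partitioned into connected sets, each containing exactly one sink and having total demand at most $(1+\ln s)\kappa$.
\end{proposition}

\begin{proposition}[\cite{Karger}]\label{prop:cuts}
If every cut of a weighted $n$-vertex graph has weight at least $\lambda>0$, then for every integer $s\ge1$ at most $n^{2s}$ cuts have weight at most $s\lambda$.
\end{proposition}

\section{Parity and Linear Colorings}

\begin{definition}
A coloring of $G$ is \emph{linear} if every path has a color that appears on it exactly once.
It is a \emph{parity coloring} if every path has a color that appears on it an odd number of times.
The minimum sizes of such colorings are $\chilin(G)$ and $\chipar(G)$.
\end{definition}

Clearly $\chipar(G)\le\chilin(G)\le\chicen(G)$, and both properties pass to subgraphs.

For a labeling $\psi\colon V(G)\to\F^k$ and a subgraph $H$, write $\psi(H)=\sum_{v\in V(H)}\psi(v)$.
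We call $H$ \emph{zero-sum} if $\psi(H)=0$.
Identify color $i$ with the unit vector $\mathbf e_i$.
Then a parity coloring is exactly a coloring with no zero-sum path.
It has no zero-sum cycle either, since every cycle has a spanning path.

The prefixes of a path must have distinct nonzero sums, so every path has fewer than $2^k$ vertices.
Depth-first search now gives the exponential bound $\chicen(G)<2^{\chipar(G)}$.

\section{Treedepth Lower Bounds}
We first show that parity colorings are more economical than the known linear colorings by a factor of about $k$.
The construction combines two earlier ideas.
The pendant paths that identify branches follow Hodor and Micek~\cite{HM}.
The stripes with alternating palettes follow the coloring of binary trees in~\cite{KOPS}.

\begin{theorem}\label{thm:lower}
There are planar graphs $G_k$ with $\chipar(G_k)\le k$ and $\chicen(G_k)=\Omega(k^3/\log k)$.
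\end{theorem}

\begin{proof}
Let $b$ be the largest even integer such that $m=2^b$ satisfies $11m\le k$, and let $s=\lfloor m/b\rfloor$.

A \emph{layer} consists of the grid on $\{0,\dots,m-1\}^2$, rooted at $(1,0)$, together with a pendant path of $b$ edges at $(i,m-1)$ for each even $i$.
We call these paths \emph{tags} and their far ends \emph{exits}.
A \emph{stripe} consists of $s$ levels of layers: start with one layer, and $s-1$ times identify each current exit with the root of a new layer.
A stripe is bipartite, and its root and its final exits lie in the same class.

We color the edges of a stripe with at most $5m$ colors.
To color a grid, give distinct colors to the edges that cut it in half, and recurse on both halves with a common set of new colors, alternating the direction of the cuts.
This uses $m+m/2+m/2+m/4+m/4+\dots<3m$ colors, and every nonempty connected edge set has a color that appears exactly once.
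All grids receive this same coloring.
In a layer at level $q$, the $r$-th edge of the tag at row $i$ receives the color $(q,r,\text{the $r$-th bit of }i)$.
The tags use at most $2sb\le2m$ colors.
Now subdivide every edge of the stripe once, and give each new vertex the color of its edge.

\begin{claim}\label{cl:stripe}
If a path in a subdivided stripe contains a subdivision vertex, then some color appears on exactly one of its subdivision vertices.
\end{claim}
\begin{proof}
Let $E$ be the set of edges whose subdivision vertices are on the path.
Exactly one layer at the topmost level met by $E$ contains edges of $E$, and $E$ meets at most two tags of this layer.
If it meets exactly one tag, or two tags in different sets of colors, then a tag color of this level appears exactly once.
Otherwise it meets no tag, or it meets two tags in identically colored initial segments.
Such segments are proper, because the two rows differ in some bit.
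In both cases $E$ lies in this layer, and its grid edges form a nonempty connected set.
\end{proof}

Form $G_k$ from $m$ levels of subdivided stripes, joining each exit of a stripe by an edge to the root of a new stripe at the next level.
This graph is planar.
The original vertices of the stripes at level $q$ all receive one new color $z_q$.
The subdivision vertices use one copy of the palette above at odd levels, and a disjoint copy at even levels.
In total there are at most $11m$ colors.

Consider a path $P$, and let $q$ be the topmost level that it meets.
It meets a single stripe $S$ at that level.
\begin{itemize}
\item If $P$ descends from $S$ twice, then it crosses $S$ from exit to exit, so $z_q$ appears an odd number of times.
\item If $P$ descends once and reaches level $q+2$, then it crosses exactly one stripe at level $q+1$, from the root to an exit. Hence $z_{q+1}$ appears an odd number of times.
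\item Otherwise $P$ lies in levels $q$ and $q+1$, whose colors are disjoint. Either $P\cap S$ is a single vertex, or Claim~\ref{cl:stripe} applies to it.
\end{itemize}
So we have a parity coloring.

Let $H_r$ consist of $r$ levels of layers, with $H_0$ a single vertex.
Then $H_{ms}$ is a minor of $G_k$.
The graph $H_r$ has $m/2$ disjoint connected subgraphs, each made of an even row of the top grid, its tag, and a copy of $H_{r-1}$.
After fewer than $m/2$ vertex deletions, one of these subgraphs and one column are intact, and all intact ones lie in a common component.
Following this component through $m/2-1$ deletions gives $\td(H_r)\ge m/2-1+\td(H_{r-1})$.
Hence $\td(G_k)\ge ms(m/2-1)=\Omega(k^3/\log k)$.
\end{proof}

\section{Treedepth Upper Bounds on General Graphs}
We now match Theorem~\ref{thm:lower} up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that every graph $G$ with $\chipar(G)\le k$, where $k\ge2$, satisfies $\chicen(G)=O(k^3\log^ck)$.
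\end{theorem}

The main work is a bound on treewidth, which holds for arbitrary vector labels.

\begin{theorem}\label{thm:zero}
There is a constant $c$ such that, for $k\ge2$, every graph with a labeling $\psi\colon V(G)\to\F^k$ that has no zero-sum cycle has treewidth $O(k\log^ck)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:zero}, $G$ has treewidth $O(k\log^ck)$.
By Lemma~\ref{lem:tree} in Section~\ref{sec:trees}, every subcubic tree in $G$ has treedepth at most $k^2$.
Apply Proposition~\ref{prop:cnp}.
\end{proof}

A subcubic tree with a linear $k$-coloring has treedepth at most $k\log3$~\cite{KOPS}, so the same argument gives the following.

\begin{corollary}\label{cor:linear}
If $\chilin(G)\le k$, where $k\ge2$, then $\chicen(G)=O(k^2\log^ck)$.
\end{corollary}

The structure that replaces the grid minor is built from circular walls.

\begin{definition}
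For $m\ge4$, the \emph{hub} $O_m$ has vertices $a_i,b_i,b_i',x_i,x_i'$ for $i\in\mathbb Z_m$.
It consists of the \emph{inner cycle} $a_0a_1\cdots$, the \emph{middle cycle} $b_0b_0'b_1b_1'\cdots$, the \emph{outer cycle} $x_0x_0'x_1x_1'\cdots$, and the edges $a_ib_i$ and $b_i'x_i'$.

Let $Q$ be a loopless multigraph of minimum degree at least $4$.
Replace each vertex $v$ by a copy of $O_{\deg v}$, attaching the edges at $v$ to distinct vertices $x_i$.
Any subdivision of the resulting graph is a \emph{$Q$-network}.
\end{definition}

Throughout this section, $N$ is a sufficiently large integer and $\ell=\lceil\log N\rceil$.

\begin{lemma}\label{lem:network}
There is a positive integer $c_0$ with the following property.
Let $G$ be a connected subcubic graph with at most $N$ vertices and a well-linked set of size $M\ge\ell^{c_0}$.
Then $G$ contains a $Q$-network, where $Q$ has nonnegative vertex weights $\mu$ of total $M$ such that:
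\begin{enumerate}
\item every cut of $Q$ has at least $\ell^2/32$ edges, and every degree is at most $\ell^{c_0}$;
\item every vertex has weight at most $M/2$, and $|\partial Z|\ge\mu(Z)/\ell^{c_0}$ whenever $\mu(Z)\le M/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cycle}
Let $Q$ be as in Lemma~\ref{lem:network}, and suppose that $M\ge k\ell^{4c_0+3}$.
Then every labeling of a $Q$-network by $\F^k$ has a zero-sum cycle.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By adding zero coordinates, we may assume that $k$ is large.
Suppose that the treewidth is at least $w=\lceil k\log^ck\rceil$, and pass to a subgraph of treewidth exactly $w$.
Apply Proposition~\ref{prop:sparsifier} and put $N=w^5$, so that $\ell=O(\log k)$.
If $c$ is large enough, the well-linked set has size at least $k\ell^{4c_0+3}$.
A subdivision of a $Q$-network is a $Q$-network, so Lemmas~\ref{lem:network} and~\ref{lem:cycle} give a zero-sum cycle.
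\end{proof}

\subsection{Finding a Network}
We prove Lemma~\ref{lem:network}.
The plan is to partition $G$ into clusters that each contain a grid minor, sample the edges between the clusters, and attach the sampled edges to the grids.

Let $X$ be the well-linked set and put $\mu(S)=|X\cap S|$.
We use the parameters
\begin{gather*}
t=\ell^{42},\qquad P=\lfloor t^2/5\rfloor,\qquad D=t^3,\qquad \alpha=t^{-7},\qquad \varepsilon=2\alpha\ell\le t^{-6}/8,\\
\Delta=t^{15c_1+7},\qquad \tau=P\Delta,\qquad L=t^6\Delta,\qquad p=\ell^2/\tau,\qquad \eta=10^{-4}.
\end{gather*}
Choose $c_0$ so that $\ell^{c_0}\ge L^3$.
Since $X$ is well-linked,
\begin{equation}\label{eq:small}
|\partial U|\le L\ \text{ and }\ \mu(U)<M-L\quad\text{imply}\quad\mu(U)\le L.
\end{equation}

\paragraph{Parts.}
We start with a contraction argument in the style of Chekuri and Chuzhoy~\cite{CC13}.
A vertex set $S$ is \emph{$\alpha$-linked} if every partition $S=A\uplus B$ satisfies
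\[
e(A,B)\ge\alpha\min\{e(A,V(G)\setminus S),\,e(B,V(G)\setminus S)\}.
\]
It is \emph{admissible} if it is connected, $\mu(S)\le L$, $|\partial S|\le L$, and either $|\partial S|\le\Delta$ or $S$ is $\alpha$-linked.
Singletons are admissible.
Partition $V(G)$ into admissible \emph{parts} so as to minimize the number of \emph{crossing} edges, that is, edges between different parts.
By minimality and~\eqref{eq:small}, two adjacent parts cannot both have at most $\Delta/2$ leaving edges.

\begin{claim}\label{cl:sparse}
If $U$ is a union of parts with $|\partial U|\le L$ and $\mu(U)<M-L$, then at most $\varepsilon|\partial U|$ crossing edges have both ends in $U$.
\end{claim}
\begin{proof}
We use the standard well-linked decomposition~\cite{Racke,CC13}.
Starting from $U$, repeatedly split a set into its components, or along a partition showing that it is not $\alpha$-linked.
No split increases the number of edges leaving a set, so by~\eqref{eq:small} the final sets are admissible.

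Consider the potential $\sum_S|\partial S|\log|\partial S|$.
Splitting into components does not increase it.
Suppose that a split cuts $x<\alpha u$ edges, where $u$ is the smaller of the two numbers in the definition of $\alpha$-linked.
Then the potential drops by at least $u-2x(\ell+2)\ge x/(2\alpha)$.
So at most $2\alpha\ell|\partial U|$ edges are cut in total, and the claim follows from minimality.
\end{proof}

\paragraph{Cells.}
A part $S$ is \emph{large} if $|\partial S|\ge\tau$; large parts are $\alpha$-linked.
Fix a spanning tree of each part.
We will cut these trees into subtrees called \emph{cells}, and call the cut edges \emph{links}.
Give weight $1$ to crossing edges, weight $\Delta$ to links in parts that are not large, and weight $0$ to all other edges.
Denote these weights by $w$, and for a cell $u$ write $w(u)=w(\partial u)$.

Initially every part is one cell.
Suppose that a cell has $w(u)>16\Delta$.
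Each of its vertices carries weight at most $3\Delta$ and has degree at most $3$.
So some tree edge at a weighted centroid has weight at least $4\Delta$ on each side, and we cut it.
When this process ends, every cell satisfies $1\le w(u)\le16\Delta$, and $w(u)\ge4\Delta$ unless $u$ is an entire part.

Cells in parts that are not large are \emph{free}.
Two cells are \emph{adjacent} if an edge of positive weight joins them.
Of two adjacent cells, at least one has $w(u)>\Delta/2$.
For a union $Z$ of cells, put $\vol(Z)=\sum_{u\subseteq Z}w(u)$.
The links form a forest on cells of weight at least $4\Delta$, so
\begin{equation}\label{eq:links}
\text{the links with both ends in $Z$ contribute at most $\vol(Z)/2$ to $\vol(Z)$.}
\end{equation}

\begin{claim}\label{cl:cuts}
Let $Z$ be a union of free cells and large parts with $\mu(Z)\le M/2$.
Then $w(\partial Z)\ge\mu(Z)/(2t^6)$.
If $\vol(Z)\ge\tau$, then also $w(\partial Z)\ge\tau/4$.
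\end{claim}
\begin{proof}
Put $s=w(\partial Z)$.
At most $s/\Delta$ parts are split by $Z$, and none of them is large.
The union of the parts contained in $Z$ therefore has at most $s+sP$ leaving edges.
As $X$ is well-linked, $\mu(Z)\le s+sP+sL/\Delta\le2t^6s$.

Now suppose that $\vol(Z)\ge\tau$ and $s<\tau/4$.
Let $U$ be the union of the parts that meet $Z$.
Then $|\partial U|\le s+sP\le L$ and $\mu(U)\le M/2+PL<M-L$.
By Claim~\ref{cl:sparse}, at most $\varepsilon L\le\Delta/8$ crossing edges lie inside $Z$.
With~\eqref{eq:links} this gives $s\ge\vol(Z)/2-\Delta/4\ge\tau/4$, a contradiction.
\end{proof}

\paragraph{Clusters.}
A \emph{core} is a subdivision of $K_t$ in the adjacency graph of the free cells, in which every path has between $2$ and $\ell^3$ internal cells.
A core has at most $t^2\ell^3$ cells, and its volume is at least $\binom t2\Delta/2\ge\tau$.
Take a maximal family of disjoint cores.
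These cores and the large parts are the \emph{bases}.
Let $\mathcal R$ be the set of cells that lie in no base.
The next claim is a standard expansion argument; compare~\cite{SS}.

\begin{claim}\label{cl:degenerate}
Every subgraph of the adjacency graph on $\mathcal R$ has average degree less than $D$.
\end{claim}
\begin{proof}
Suppose not, and choose a subgraph $J$ with $n\ge2$ vertices that maximizes $\rho=|E(J)|/(n\log n)$.
Then $\rho\ge D/(2\ell)$, and by maximality $J$ has minimum degree at least $\rho$.
Let $A$ be a nonempty set whose closed neighborhood has size $y\le2n/3$.
Every edge lies in that neighborhood or in $J-A$, so
\[
n\log n\le y(\log n-1/2)+(n-|A|)\log n.
\]
Hence $y\ge(1+\frac1{2\ell})|A|$.

Let $F$ be a set of at most $t^2\ell^3\le\rho/(8\ell)$ vertices.
In $J-F$, a ball of radius $1$ has at least $\rho/2$ vertices.
Each further step multiplies its size by at least $1+\frac1{4\ell}$ until it exceeds $n/2$.
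So $J-F$ has diameter $O(\ell^2)$.
Choose $t$ branch vertices.
For each pair in turn, choose distinct unused neighbors of its two members and join them by a shortest path of unused vertices.
This builds another core, contradicting maximality.
\end{proof}

\begin{claim}\label{cl:legs}
The cells can be partitioned into connected sets, called \emph{legs}, each of which contains exactly one cell of a base and has volume at most $160\Delta\ell$.
\end{claim}
\begin{proof}
Let $Y\subseteq\mathcal R$.
We first show that $w(\partial Y)\ge\vol(Y)/4$.
By Claim~\ref{cl:degenerate}, we can orient the adjacency graph on $Y$ with outdegree at most $D$.
For an arc $uv$, let $e_{uv}$ be the number of crossing edges between $u$ and $v$.
The arcs with $e_{uv}\le w(u)/(16D)$ account for at most $\vol(Y)/16$ crossing edges.

Fix $v$, and consider the other arcs $uv$.
Their tails have total weight at most $16Dw(v)$.
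The part containing a free cell $u$ has at most $Pw(u)$ leaving edges.
So the union $U$ of the parts containing $v$ or one of these tails satisfies $|\partial U|\le17DPw(v)\le L$.
It consists of at most $17\Delta$ parts, so $\mu(U)<M-L$.
By Claim~\ref{cl:sparse}, these arcs account for at most $17\varepsilon DPw(v)\le w(v)/16$ crossing edges.

In total, at most $\vol(Y)/8$ crossing edges lie inside $Y$.
Together with~\eqref{eq:links}, this gives $w(\partial Y)\ge\vol(Y)/4$.

Give each cell $u$ demand $w(u)$, give each edge capacity four times its weight, and let the cells of the bases be sinks.
By the max-flow min-cut theorem, all demands can be routed.
At most $5w(u)\le80\Delta$ units start at or enter a cell $u$.
Apply Proposition~\ref{prop:confluent}.
\end{proof}

The union of the legs of one base is a \emph{cluster}.
The clusters are connected and partition $V(G)$.
A cluster has at most $t^6$ legs, hence at most $160t^6\Delta\ell$ cells, so its $\mu$-weight is at most $M/2$.
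For $T$ contained in a cluster $S$, let $\partial_TS$ be the set of edges of $\partial S$ with an end in $T$.

\begin{claim}\label{cl:cluster}
For every cluster $S$, there are $h\in\{\ell^7,t^5\}$ and an $h^3\times h^3$ grid minor in $G[S]$ such that:
\begin{enumerate}
\item $p\,w(\partial S)\le\eta h$;
\item if $T\subseteq S$ is disjoint from some row and $j=e(T,S\setminus T)\le h$, then $p\,w(\partial_TS)\le\eta j$.
\end{enumerate}
\end{claim}
\begin{proof}
For each leg, $p$ times its volume is $O(\ell^3/t^2)$.
A set $T$ as in the second statement meets at most $j$ legs without containing them.
It also contains no row, since otherwise every column would contain an edge between $T$ and $S\setminus T$.
It remains to count the legs of $S$, and the base cells contained in $T$.

Suppose that the base is a core, and take $h=\ell^7$.
Since $t=h^6$, the core gives the required grid minor, with one branch cell in each branch set.
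There are at most $t^2\ell^3$ legs, which proves the first statement.
The set $T$ is disjoint from $h^3$ branch cells, so it cannot contain a branch cell: otherwise $h^3$ edge-disjoint paths would leave $T$ within $S$.
Therefore $T$ meets at most $j$ branch cells.
If an internal cell of a path of the core lies in $T$, then that path contains an edge leaving $T$ or joins two of these branch cells.
So $T$ contains at most $(j+j^2)\ell^3\le2j\ell^{10}$ base cells, which proves the second statement.

Suppose that the base is a large part $S_0$, and take $h=t^5$.
There are at most $t^6$ legs, which proves the first statement.
Let $X_0$ be the set of ends in $S_0$ of edges of $\partial S_0$, so $|X_0|\ge\tau/3$.
Let $F\subseteq S_0$ have at most $h^{3c_1}$ vertices.
If no component of $G[S_0]-F$ contained more than two thirds of $X_0$, then some union of components would contain between a quarter and two thirds of $X_0$.
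This would give $3|F|\ge\alpha|X_0|/4\ge Ph^{3c_1}/12$, which is false.
Take the grid minor given by Proposition~\ref{prop:grid} for $G[S_0]$ and $X_0$.

Now delete from $G[S_0]$ the ends in $T$ of the edges between $T$ and $S_0\setminus T$.
The component with more than two thirds of $X_0$ contains a row, so it is disjoint from $T$.
Thus $S_0\setminus T$ meets more than $j/\alpha$ edges of $\partial S_0$.
Since $S_0$ is $\alpha$-linked, $T$ meets at most $j/\alpha$ of them.
Hence $T$ contains at most $j/(4\alpha\Delta)\le j$ base cells, which proves the second statement.
\end{proof}

\paragraph{Sampling.}
Contract the clusters to obtain a weighted multigraph $Q_0$, and fix a maximum-weight cut of $Q_0$.
We call its two sides the two \emph{types} of clusters.
A maximum cut contains at least half the weight of every cut, since otherwise switching one side of that cut would improve it.
Put $q_e=p\,w(e)<1$ for the edges of the maximum cut, and $q_e=0$ for the others.
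By Claim~\ref{cl:cuts}, every cut $C$ of $Q_0$ satisfies
\begin{equation}\label{eq:q}
q(C)\ge p\,w(C)/2\ge\ell^2/8.
\end{equation}

As in Karger's cut sparsification~\cite{Karger}, sample each edge $e$ independently with probability $q_e$.
We then discard some edges, treating each cluster $S$ separately.
If more than $h$ sampled edges leave $S$, we discard all of them.
Otherwise, suppose that some $T\subseteq S$ is disjoint from a row and that $\partial_TS$ has more than $e(T,S\setminus T)$ remaining sampled edges.
Passing to a component, we may take $T$ connected.
We discard these edges and repeat.
The edges discarded in one step form a \emph{batch}.
Let $Q$ consist of the clusters and the sampled edges that are discarded at neither end.

\begin{claim}\label{cl:sample}
With positive probability, $Q$ contains at least $q(C)/4$ edges of every cut $C$ of $Q_0$.
\end{claim}
\begin{proof}
Fix a cluster $S$ and an edge $e\in\partial S$.
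We first list, independently of the sample, the possible batches of $S$ that contain $e$.

Consider a batch defined by a connected set $T$ with $j=e(T,S\setminus T)$, where $1\le j<h$.
The set $T$ contains no row and so meets at most $j$ rows.
It is therefore disjoint from one of the first $j+1$ rows.
By Proposition~\ref{prop:important} and Claim~\ref{cl:cluster}, the batch consists of more than $j$ edges from one of at most $(j+1)4^j$ fixed edge sets, each of $q$-weight at most $\eta j$.
The same description holds with $j=h$ for a batch that discards everything.
If $\mathcal W_e$ is the resulting list, then
\[
\sum_{W\in\mathcal W_e}2^{|W|}\prod_{f\in W}q_f
\le q_e\sum_{j\ge1}(j+1)4^j\sum_{r\ge j}2^{r+1}\frac{(\eta j)^r}{r!}
\le q_e\sum_{j\ge1}(j+1)4^j\sum_{r\ge j}2(6\eta)^r
\le\frac{q_e}{50}.
\]

Fix a cut $C$ and one of the two types.
Let $B$ be the number of edges of $C$ that are discarded by clusters of this type.
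The batches of these clusters are pairwise disjoint, because each sampled edge has only one end of this type.
Assign to each batch that meets $C$ one of its edges in $C$.
Summing over all families of disjoint possible batches with such an assignment gives
\[
\mathbb E\,2^B\le\prod_{e\in C}(1+q_e/50)\le2^{q(C)/16}.
\]
So $B\ge q(C)/8$ has probability at most $2^{-q(C)/16}$.
By the Chernoff bound, the probability that fewer than $q(C)/2$ edges of $C$ are sampled is at most $\exp(-q(C)/8)$.
Thus the claim fails for $C$ with probability at most $3\cdot2^{-q(C)/16}$.
By~\eqref{eq:q} and Proposition~\ref{prop:cuts}, these probabilities sum to at most $\sum_{s\ge1}3N^{2s+2}2^{-s\ell^2/128}<1$.
\end{proof}

Fix such an outcome.
Every degree in $Q$ is at most $t^5$.
By Claim~\ref{cl:cuts} and~\eqref{eq:q}, $Q$ has both properties in Lemma~\ref{lem:network}.
It remains to find the hubs.

Let $S$ be a cluster of degree $m\le h$ in $Q$.
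Add these $m$ edges to $G[S]$ as pendant edges, with a set $Z$ of new leaves.
The resulting graph is subcubic.
Suppose that it has a separation $(A,B)$ of order $j<m$ with $Z$ in $A$ and a row in $B$.
Some column and some row avoid the separator, so some row is disjoint from $A$.

Let $T'$ consist of $V(A)\setminus V(B)$ and the separator vertices that have at most one edge in $B$.
The other separator vertices have at most one edge in $A$.
So $Z\subseteq T'$, and at most $j$ edges leave $T'$.
Say that $i$ of them are pendant edges.
Then $T=T'\cap S$ is disjoint from a row and satisfies $e(T,S\setminus T)\le j-i$, while $\partial_TS$ contains $m-i$ edges of $Q$.
This contradicts the discarding rule.

Proposition~\ref{prop:rooted} therefore gives a $10m\times10m$ grid minor rooted at $Z$.
In this grid, draw the three cycles of $O_m$ as nested rectangles, with all vertices of $O_m$ on their left sides.
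Join the roots to the vertices $x_i$ in order.
We obtain $O_m$, with a pendant edge at each $x_i$, as a minor rooted at $Z$.
This graph is subcubic, so we also obtain a subdivision of it whose leaves are $Z$.
The subdivisions for all clusters together form a $Q$-network, which proves Lemma~\ref{lem:network}.\qed

\subsection{Finding a Zero-Sum Cycle}
We prove Lemma~\ref{lem:cycle}.
We choose an Eulerian edge set of $Q$, route it through the hubs as a single cycle, and correct its sum by local detours.
Correcting a sum with disjoint gadgets whose values span a subspace is the approach used for complete digraphs in~\cite{LM,CKMS}.

Put $h=\ell^{c_0}$, $\lambda=\ell^2/32$, and $K=h^3\ell^2$.
Paths and cycles of a hub are written in terms of $O_m$, and always include their subdivision vertices.

\paragraph{Detours.}
Let $J$ be the path $b_0'x_0'x_1x_1'b_1'$.
The six \emph{detours} at position $0$ are
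\[
\begin{array}{lll}
a_0b_0b_0'b_1a_1,\quad & a_1b_1b_1'b_2a_2,\quad & a_0b_0b_0'b_1b_1'b_2a_2,\\[2pt]
a_0b_0Jb_1a_1, & a_1b_1Jb_2a_2, & a_0b_0Jb_2a_2.
\end{array}
\]
The detours at position $i$ are obtained by adding $i$ to all indices.
A detour can replace the segment of the inner cycle between its ends.
Its \emph{value} is the resulting change in the sum.
For a hub $v$, let $U_v$ be the span of the values of its detours.
Put $\gamma_v=\psi(a_0)$, and let $\rho_v$ be the sum of the inner cycle.

\begin{claim}\label{cl:flat}
Modulo $U_v$, all vertices $a_i,b_i,b_i'$ have label $\gamma_v$, and every cycle $B_i=a_ib_ib_i'b_{i+1}a_{i+1}$ has sum zero.
\end{claim}
\begin{proof}
Let $\delta_1,\dots,\delta_6$ be the values at position $0$ in the order listed, and let $C$ be the cycle formed by $J$ and $b_1$.
Then
\begin{align*}
\delta_1+\delta_4&=\psi(C)+\psi(b_0')+\psi(b_1), & \delta_1+\delta_2+\delta_3&=\psi(a_1)+\psi(b_1),\\
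\delta_2+\delta_5&=\psi(C)+\psi(b_1)+\psi(b_1'), & \delta_1&=\psi(B_0)+\psi(a_0)+\psi(a_1),\\
\delta_3+\delta_6&=\psi(C)+\psi(b_0')+\psi(b_1').
\end{align*}
So $b_0',b_1,b_1',a_1$ have the same label modulo $U_v$.
Applying this at every position proves the first statement, and the formula for $\delta_1$ then gives the second.
\end{proof}

\paragraph{Routing.}
Let $F$ be a nonempty connected Eulerian edge set of $Q$.
A position $i$ of a hub is \emph{used} if the edge attached at $x_i$ belongs to $F$.
We extend that edge by the \emph{entrance} $x_ix_i'b_i'b_ia_i$.

In a hub met by $F$, the used positions divide the inner cycle into an even number of intervals.
There are two ways to choose every second interval, and we call them the two \emph{phases}.
The chosen intervals are \emph{arcs} and the others are \emph{gaps}.
Once the phases are chosen, the edges of $F$, the entrances, and the arcs form a union $C_0$ of disjoint cycles.

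Changing the phase at $v$ changes $\psi(C_0)$ by $\rho_v$ plus the labels of the used vertices $a_i$.
Their number is even, so the change is $\rho_v$ modulo $U_v$.

Let $s_i$ be the sum of the path $a_0a_1\cdots a_i$ in a hub $v$.
For $i<j$, the path $a_i\cdots a_j$ has sum $s_i+s_j+\gamma_v$ modulo $U_v$.
An edge $e$ of $Q$ and its two entrances form a path from some $a_i$ in one hub to some $a_j$ in another.
Let $\beta(e)$ be the sum of the interior of this path plus the two corresponding values $s_i$ and $s_j$.
Then, modulo the spaces $U_v$ and the vectors $\rho_v$ of the hubs met by $F$, the sum $\psi(C_0)$ equals
\begin{equation}\label{eq:sigma}
\sigma(F)=\sum_{e\in F}\beta(e)+\sum_v\frac{\deg_Fv}{2}\,\gamma_v .
\end{equation}
We define $\sigma$ by this formula for every Eulerian edge set.
It is additive on disjoint Eulerian sets.

\begin{claim}\label{cl:splice}
There is a single cycle $C$ with $\psi(C)=\psi(C_0)$ modulo the spaces $U_v$ of the hubs met by $F$.
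Moreover, if positions $i,i+1,i+2$ of a hub are unused and lie on an arc, then $C$ can take any detour at position $i$.
\end{claim}
\begin{proof}
Consider a gap from position $i$ to position $j$ whose two entrances lie on different cycles.
Remove the paths $b_i'b_ia_i$ and $b_ja_j$, keeping their ends.
Add the gap itself and the path from $b_i'$ to $b_j$ along the middle cycle.
This merges the two cycles.
The sum changes by the sum of the cycle formed by these four paths, plus the labels of $b_i',a_i,b_j,a_j$.
That cycle has sum $\sum_{r=i}^{j-1}\psi(B_r)+\sum_{r=i+1}^{j-1}(\psi(a_r)+\psi(b_r))$.
By Claim~\ref{cl:flat}, the change lies in $U_v$.

Different gaps use disjoint paths, so we may repeat this step as long as possible.
At the end, all used edges at any one hub lie on the same cycle.
Since $F$ is connected, only one cycle remains.
The arcs are unchanged, and neither the entrances nor the added paths meet the detours in the statement.
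\end{proof}

\paragraph{Three codes.}
We need a subgraph of $Q$ in which every linear dependence is robust.
Consider a binary linear code whose coordinates are partitioned into \emph{blocks}, and let $\wt(f)$ be the number of nonzero blocks of a word $f$.
The code has \emph{strength} $s$ if every subcode of dimension $d$ is nonzero on at least $sd$ blocks.

\begin{claim}\label{cl:code}
If a code has dimension $r$, strength $s\ge1$, and blocks of size at most $b$, then for $0<\theta<1$,
\[
\sum_{f\ne0}\theta^{\wt(f)}\le\bigl(1+\theta^{\lfloor s\rfloor/b}\bigr)^r-1.
\]
\end{claim}
\begin{proof}
Put $n=\lfloor s\rfloor$.
If a set of coordinates has rank $r-d$, then at least $nd$ coordinates lie outside it.
By Edmonds' base packing theorem~\cite{Edmonds}, there are $n$ disjoint bases of coordinates.
Let $|f|_i$ be the Hamming weight of $f$ on the $i$-th base, so that $\wt(f)\ge\sum_i|f|_i/b$.
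Restriction to a base is a bijection onto $\F^r$.
By H\"older's inequality,
\[
\sum_f\theta^{\wt(f)}\le\prod_{i=1}^n\Bigl(\sum_f\theta^{n|f|_i/b}\Bigr)^{1/n}=(1+\theta^{n/b})^r.\qedhere
\]
\end{proof}

The \emph{jobs} of a hub $v$ are its detours and one further \emph{phase job}, whose value is $\rho_v$.
A hub has at most $7h$ jobs.
For a connected subgraph $R$ of $Q$, let $U(R)$ be the span of the values of all detours of its hubs.
Let $U^+(R)$ be the span of the values of all their jobs.
We associate three codes with $R$.

The \emph{detour code} has one coordinate for each detour and one block for each hub.
Its words are obtained by applying a linear functional on $\F^k$ to all the values.
The \emph{job code} is defined in the same way using all jobs.

For the \emph{edge code}, orient the edges of $Q$ arbitrarily.
Let $A(R)$ be the space of functionals that vanish on $U^+(R)$.
For $\chi\in A(R)$ and $\pi\colon V(R)\to\F$, the word $f(\chi,\pi)$ has, for each edge $e=uv$ of $R$, the block
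\[
\bigl(\chi(\gamma_u+\gamma_v),\ \ \chi(\beta(e)+\gamma_u)+\pi(u)+\pi(v)\bigr).
\]
Let $A_0(R)$ be the space of those $\chi\in A(R)$ for which $f(\chi,\pi)=0$ for some $\pi$.
Since $R$ is connected, the map $(\chi,\pi)\mapsto f(\chi,\pi)$ has a kernel of size $2|A_0(R)|$.

\begin{claim}\label{cl:prune}
There is a connected subgraph $R$ with at least two vertices whose detour and job codes have strength $K/(2h)$, and whose edge code has strength $\lambda/5$.
\end{claim}
\begin{proof}
Call a connected subgraph \emph{heavy} if its $\mu$-weight exceeds $M/2$.
A heavy subgraph has at least two vertices.
Put
\[
\cost(R)=\sum_{v\in V(R)}(\deg_Qv-\deg_Rv),\qquad
r(R)=\dim U(R)+\dim U^+(R)+\bigl(k-\dim A_0(R)\bigr).
\]
None of the three terms of $r$ increases when we pass to a connected subgraph.
Choose a heavy $R$ that minimizes $\cost(R)+Kr(R)$.
Comparing with $Q$ gives $\cost(R)\le3Kk$.

Let $E\subseteq E(R)$ with $|E|\le Kk$.
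Then $R-E$ has a heavy component $R'$.
Otherwise, summing the second property in Lemma~\ref{lem:network} over the components would give $M/(2h)\le\cost(R)+2|E|\le5Kk$, contrary to the assumption on $M$.
Since $\cost(R')\le\cost(R)+2|E|$, minimality gives
\begin{equation}\label{eq:hall}
r(R)-r(R')\le2|E|/K.
\end{equation}

Next, every cut of $R$ has at least $\lambda/2$ edges.
Suppose that a minimum cut $E$ is smaller, and let $R'$ be its heavy side.
At least $\lambda$ edges of $Q$ leave the other side, so that side contributes at least $\lambda-|E|$ to $\cost(R)$.
Then $\cost(R')\le\cost(R)-\lambda+2|E|<\cost(R)$, a contradiction.

Consider a subcode of dimension $d$ of the detour code or the job code, supported on a set $Z$ of hubs.
If $h|Z|>Kk$, then $d\le k\le2h|Z|/K$.
Otherwise let $E$ consist of the edges of $R$ at $Z$.
The heavy component $R'$ avoids $Z$, so $r(R)-r(R')\ge d$.
Then~\eqref{eq:hall} gives $d\le2h|Z|/K$.

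Finally, consider a subcode of dimension $d$ of the edge code, supported on an edge set $E$.
The pairs $(\chi,\pi)$ whose words vanish outside $E$ form a space of dimension at least $d+\dim A_0(R)+1$.
Project this space onto $\chi$.
The dimension of the kernel is the number of components of $R-E$, which is at most $1+4|E|/\lambda$.
The image has dimension at most $\dim A_0(R)+2|E|/K$.
This is trivial if $|E|>Kk$, and otherwise it follows from~\eqref{eq:hall}, since the image lies in $A_0(R')$.
Hence $d\le4|E|/\lambda+2|E|/K\le5|E|/\lambda$.
\end{proof}

Fix this $R$, and abbreviate its spaces to $U$, $U^+$, $A$, and $A_0$.

\paragraph{Random choices.}
Each hub of $R$ independently \emph{closes} each of its positions with probability $1/2$, and picks one of its jobs uniformly at random.
The chosen job is \emph{active} if it is the phase job, or if it is a detour at position $i$ and the positions $i,i+1,i+2$ are closed.
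Each edge of $R$ that is closed at neither end joins one of three classes $E_1,E_2,E_3$ uniformly at random.
Thus the edges join a given class independently, each with probability $1/12$.
For a word $f$ of the edge code, let $\wt_j(f)$ count its nonzero blocks in $E_j$.

\begin{claim}\label{cl:random}
With positive probability, the values of the active detours span $U$, the values of the active jobs span $U^+$, and
\begin{equation}\label{eq:sum}
\sum_{f\ne0}2^{-\wt_j(f)/2}<1\qquad\text{for }j=1,2,3.
\end{equation}
\end{claim}
\begin{proof}
A given job is chosen and active with probability at least $1/(56h)$, and different hubs are independent.
So a word $f$ of the detour code or the job code vanishes on all active jobs with probability at most $(1-\frac1{56h})^{\wt(f)}$.
Apply Claim~\ref{cl:code} with $b=7h$ and $s=h^2\ell^2/2$.
The probability that this happens for some nonzero word is at most $(1+2^{-\Omega(\ell^2)})^k-1=o(1)$, since $k\le N$.
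This proves the two spanning statements.

The sum in~\eqref{eq:sum} has expectation $\sum_{f\ne0}\theta^{\wt(f)}$, where $\theta=\frac{11}{12}+\frac1{12\sqrt2}<1$.
The edge code has dimension at most $2N$, blocks of size $2$, and strength $\Omega(\ell^2)$.
By Claim~\ref{cl:code} the expectation is $o(1)$, and Markov's inequality finishes the proof.
\end{proof}

Fix such an outcome.
Each class $E_j$ forms a connected spanning subgraph of $R$.
Otherwise, taking $\chi=0$ and $\pi$ the indicator of a component would give a term equal to $1$ in~\eqref{eq:sum}.
Following Jaeger~\cite{Jaeger}, take a spanning tree in $E_1$ and correct the parities of its degrees with edges of a spanning tree in $E_2$.
This gives a connected spanning Eulerian set $F_0\subseteq E_1\cup E_2$.

\begin{claim}\label{cl:fourier}
There is an Eulerian set $F_1\subseteq E_3$ with $\sigma(F_1)=\sigma(F_0)$ modulo $U^+$.
\end{claim}
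\begin{proof}
View elements of $\F$ as the integers $0$ and $1$.
For $\chi\in A$, $\pi\colon V(R)\to\F$, and an edge $e=uv$, put
\[
z_e(\chi,\pi)=\mathrm i^{\,2\chi(\beta(e))+\chi(\gamma_u)+\chi(\gamma_v)+2\pi(u)+2\pi(v)},\qquad\text{where }\mathrm i^2=-1.
\]
Then $z_e=1$ if and only if the block of $e$ in $f(\chi,\pi)$ is zero, and otherwise $|1+z_e|/2\le2^{-1/2}$.
By~\eqref{eq:sigma}, every Eulerian $F\subseteq E(R)$ satisfies $\prod_{e\in F}z_e=(-1)^{\chi(\sigma(F))}$.
In particular, $\chi(\sigma(F))=0$ when $\chi\in A_0$.

Let $F_1$ be a uniformly random Eulerian subset of $E_3$.
There are $2^{|E_3|-|V(R)|+1}$ such subsets.
Averaging $\prod_{e\in F}z_e$ over $\pi$ gives zero when $F$ is not Eulerian.
Therefore
\[
\mathbb E\,(-1)^{\chi(\sigma(F_1))}=\frac12\sum_\pi\prod_{e\in E_3}\frac{1+z_e(\chi,\pi)}2 .
\]
For $\chi\notin A_0$ all the words $f(\chi,\pi)$ are nonzero, and every word arises from $2|A_0|$ pairs.
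By Fourier inversion and~\eqref{eq:sum},
\[
\Pr\bigl[\sigma(F_1)+\sigma(F_0)\in U^+\bigr]
=\frac1{|A|}\sum_{\chi\in A}(-1)^{\chi(\sigma(F_0))}\,\mathbb E\,(-1)^{\chi(\sigma(F_1))}
\ge\frac{|A_0|}{|A|}\Bigl(1-\sum_{f\ne0}2^{-\wt_3(f)/2}\Bigr)>0.\qedhere
\]
\end{proof}

We can now finish the proof of Lemma~\ref{lem:cycle}.
The set $F=F_0\cup F_1$ is connected and Eulerian, spans $R$, uses no closed position, and satisfies $\sigma(F)\in U^+$.

At each hub with an active detour, choose the phase in which the three closed positions of that detour lie on an arc.
Choose the other phases arbitrarily, so that $\psi(C_0)\in U^+$.
The vectors $\rho_v$ of the hubs that chose the phase job span $U^+$ modulo $U$.
By changing the phase at some of these hubs, we obtain $\psi(C_0)\in U$.

Claim~\ref{cl:splice} gives a cycle $C$ with $\psi(C)\in U$ that can take each active detour.
These detours lie in distinct hubs, and their values span $U$.
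Taking a set of them whose values add up to $\psi(C)$ produces a zero-sum cycle.\qed

\section{Treedepth Upper Bounds on Trees}\label{sec:trees}
Cheilaris, Keszegh, and P\'alv\"olgyi~\cite{CKP} proved that a subdivided complete binary tree with a parity $k$-coloring has at most $k^2$ levels.
Theorem~\ref{thm:main} needs the same bound on the treedepth of every subcubic tree.
We obtain it from a potential on the sets of path sums, in the spirit of the argument for linear colorings in~\cite{KOPS}.

\begin{lemma}\label{lem:tree}
A subcubic tree with a parity coloring of size $k$ has fewer than $2^{k^2}$ vertices, and hence treedepth at most $k^2$.
\end{lemma}

\begin{proof}
Root the tree at a leaf, so that every vertex has at most two children.
Let $S(v)\subseteq\F^k$ consist of $0$ and the sums of all paths that start at $v$ and go downward.
Let $n_i(v)$ be the number of pairs $\{x,x+\mathbf e_i\}$ contained in $S(v)$, and put
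\[
\zeta(v)=\prod_{i=1}^k\bigl(n_i(v)+1\bigr).
\]
For a missing child $u$ we set $S(u)=\{0\}$, so that $\zeta(u)=1$.

Let $v$ have color $j$ and children $u_1,u_2$.
The set $S(v)$ contains $0$ and the translates of $S(u_1)$ and $S(u_2)$ by $\mathbf e_j$.
Hence $n_i(v)\ge\max(n_i(u_1),n_i(u_2))$ for every $i$.

For $x\in S(u_1)$ and $y\in S(u_2)$, the vector $x+y+\mathbf e_j$ is the sum of a path through $v$, so it is nonzero.
Therefore no pair $\{x,x+\mathbf e_j\}$ lies in both $S(u_1)$ and $S(u_2)$, and the pair $\{0,\mathbf e_j\}$ lies in neither.
Translation by $\mathbf e_j$ fixes all such pairs, so $n_j(v)\ge n_j(u_1)+n_j(u_2)+1$.

It follows that $\zeta(v)\ge\zeta(u_1)+\zeta(u_2)$.
By induction, $\zeta(v)$ exceeds the number of vertices in the subtree rooted at $v$.
Finally, $\zeta(v)\le(2^{k-1}+1)^k\le2^{k^2}$.
\end{proof}

\section{Conclusion}
The polynomial treedepth bound for linear colorings extends to parity colorings.
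The largest treedepth of a graph with a parity $k$-coloring lies between $\Omega(k^3/\log k)$ and $k^3\polylog k$.
We have not determined its exact order, and the power of the logarithm in our upper bound is large.
We conjecture that the lower bound is the truth.

A first step would be to decide whether Theorem~\ref{thm:zero} holds with treewidth $O(k)$.
This would be optimal, as a complete graph on $k$ vertices with distinct colors shows.
Our method cannot achieve it.
Every hub contains a cycle, so a cubic expander on $n$ vertices with logarithmic girth has room for only $O(n/\log n)$ disjoint hubs.

\end{document}
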